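\documentclass[10pt]{amsproc}

\usepackage{amssymb}
\usepackage{setspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\covol}{\operatorname{covol}_\nu}
\newcommand{\betti}{\beta^{(2)}}

\numberwithin{equation}{section}

\title[A short proof of the approximation theorem for lattices]{A short proof of the approximation theorem for lattices in totally disconnected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\onehalfspace

\begin{abstract}
We give a short proof of the theorem of Petersen, Sauer and Thom that compares the $L^2$-Betti numbers of a totally disconnected group with the normalised Betti numbers of a Farber sequence of lattices. The lattices may have torsion and need not be uniform. The theorem follows from one explicit estimate for a finite integer matrix, valid for each lattice separately.
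\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

L\"uck~\cite{Lu94} showed that the $L^2$-Betti numbers of a discrete group with suitable finiteness properties are limits of normalised Betti numbers along a residual chain. Farber~\cite{farber} extended this to chains of subgroups that need not be normal. The analogous problem for lattices was treated in~\cite{7sam} for semisimple Lie groups, and by Petersen, Sauer and Thom~\cite{PST} for totally disconnected groups. The purpose of this article is to give a simpler proof of the latter result.

From now on $G$ is a second countable, unimodular, totally disconnected, locally compact group, and $\nu$ is a Haar measure on it. We write $\betti_n(G,\nu)$ for its $L^2$-Betti numbers in the sense of Petersen~\cite{petersen}, and $\beta_n(\Gamma)=\dim_\C H_n(\Gamma;\C)$ for a discrete group~$\Gamma$. For a lattice $\Gamma<G$ and a compact set $Q\subset G$, let
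\[
\eps_\Gamma(Q)=\frac{\nu_{G/\Gamma}\bigl(\{g\Gamma\mid g\Gamma g^{-1}\cap Q\not\subset\{e\}\}\bigr)}{\covol(\Gamma)},
\]
where $\nu_{G/\Gamma}$ is the measure induced by $\nu$, of total mass $\covol(\Gamma)$.

\begin{definition}
Let $(\Gamma_i)_{i\in\N}$ be lattices in $G$. They form a \emph{Farber sequence} if $\eps_{\Gamma_i}(Q)\to0$ for every compact $Q\subset G$. The sequence is \emph{uniformly discrete} if some identity neighbourhood $U$ satisfies $g\Gamma_ig^{-1}\cap U=\{e\}$ for all $g\in G$ and all~$i$.
\end{definition}

In~\cite{PST} the Farber condition is imposed on cosets of compact open subgroups. This is equivalent, since finitely many such cosets cover any compact set.

A \emph{topological model} of $G$ is a contractible $G$-CW-complex with compact open stabilisers. As usual, an element that preserves a cell is required to fix it pointwise. A skeleton is \emph{cocompact} if it has finitely many orbits of cells. We prove the following result, which is \cite[Theorem~1.3]{PST}.

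\begin{theorem}[Petersen--Sauer--Thom]\label{thm:main}
Let $G$ have a topological model with cocompact $(n+1)$-skeleton. Then every Farber sequence $(\Gamma_i)_{i\in\N}$ of lattices in $G$ satisfies
\[
\betti_p(G,\nu)\le\liminf_{i\to\infty}\frac{\beta_p(\Gamma_i)}{\covol(\Gamma_i)}\qquad\text{for $0\le p\le n$.}
\]
For a uniformly discrete Farber sequence, the quotients on the right converge to $\betti_p(G,\nu)$.
\end{theorem}

The inequality will come from a statement about a single lattice.

\begin{theorem}\label{thm:single}
For $G$ as in Theorem~\ref{thm:main} there are constants $m\ge0$ and $c\ge1$ and compact sets $Q_k\subset G$ such that, for every lattice $\Gamma<G$ and every integer $k\ge2$,
\[
\frac{\beta_n(\Gamma)}{\covol(\Gamma)}\ \ge\ \betti_n(G,\nu)-m\Bigl(\eps_\Gamma(Q_k)+\frac{\log c}{\log k}\Bigr).
\]
\end{theorem}

The argument is as follows. We push the cellular Laplacian $\Delta$ of the model down to the quotient by $\Gamma$ and keep the rows and columns of the free orbits. This gives a finite integer matrix $A$ whose kernel embeds into $H_n(\Gamma;\C)$. By integrality, $\tr(1-A/c)^k$ is close to $\dim\ker A$. By locality, most diagonal entries of $(1-A/c)^k$ equal those of $(1-\Delta/c)^k$, and the latter compute $\betti_n(G,\nu)$ as $k\to\infty$.

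Let us compare this with earlier work. The proof in~\cite{PST} takes place over the integral Hecke algebra of a compact open subgroup~$K$. It replaces the cellular chain complex by a resolution built from the single module $\Z[K\bs G]$, and it reaches the homology of lattices through a Shapiro lemma for the Hecke algebra of~$G$. It then attaches two positive functionals to each lattice and studies the weak convergence of their spectral measures and of the atoms at zero. None of these constructions is needed here. The inner product~\eqref{eq:inner} and the counting formula~\eqref{eq:count} allow us to use the cellular chain complex as it is, with its various stabilisers, and Lemma~\ref{lem:integer} replaces the passage to a limit of measures.

Two other approaches are known to us. Carderi~\cite{carderi} uses ultraproducts of actions and $L^2$-Betti numbers of cross section equivalence relations. His method also applies to groups that are not totally disconnected. It is written out for torsion-free lattices, with a remark that it yields the general case too. Gelander and Levit~\cite[Theorem~1.7]{GL} treat torsion-free uniform lattices in non-Archimedean semisimple groups by appealing to Elek's convergence theorem for finite complexes~\cite{elek}.

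Several of our ingredients are borrowed. Compressing to the part of the quotient with trivial isotropy is the idea by which~\cite{PST} handles non-uniform lattices. The use of integrality is due to L\"uck~\cite{Lu94}, and local computations of traces are standard, see for instance~\cite{elek}. The traces of the powers of $1-\Delta/c$ form L\"uck's characteristic sequence, whose relation to determinants through the logarithmic series appears in \cite[Theorem~3.172]{lueck-book}; see also Lyons~\cite{lyons}. For discrete groups, a quantitative approximation theorem is given by L\"oh and Uschold \cite[Proposition~6.6]{LU}.

Sections~\ref{sec:laplace} and~\ref{sec:approx} contain the whole proof. From the theory of $L^2$-Betti numbers we use only their standard description by harmonic chains, which is also used in~\cite{PST} and is recalled with a proof in Appendix~\ref{sec:appendix}. Section~\ref{sec:example} shows by an example that uniform discreteness cannot be omitted from the second assertion of Theorem~\ref{thm:main}.

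\section{Laplacians of a topological model and its quotients}\label{sec:laplace}

\subsection{The Laplacian of the model}

Fix a topological model $X$ with cocompact $(n+1)$-skeleton and orient its cells equivariantly. Let $X_p$ be the $G$-set of $p$-cells. We give the space $C_p=\C[X_p]$ of finite chains the inner product for which $X_p$ is orthonormal.

The boundary map $\partial_p$ is a $G$-equivariant integer matrix with finitely supported columns. For $p\le n+1$ its rows are finitely supported as well. Indeed, the pairs $(x,y)$ with $\langle\partial_px,y\rangle\neq0$ form finitely many $G$-orbits, and the orbit of $(x,y)$ contains only $[G_y:G_x\cap G_y]<\infty$ pairs with second entry~$y$. Hence the transpose $\partial_p^*$ preserves finite chains, and so does
\[
\Delta=\partial_n^*\partial_n+\partial_{n+1}\partial_{n+1}^*\colon C_n\to C_n.
\]

Let $\Sigma\subset X_n$ be a finite set of orbit representatives. Choose $c\ge1$ with $\|\Delta\sigma\|_1\le c$ for all $\sigma\in\Sigma$. Then all rows and columns of $\Delta$ have $\ell^1$-norm at most~$c$, so $\Delta$ extends to an operator on $\ell^2(X_n)$ with $0\le\Delta\le c$. Put
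\[
T=1-\frac{\Delta}{c},\qquad
m=\sum_{\sigma\in\Sigma}\frac1{\nu(G_\sigma)},\qquad
t_k=\sum_{\sigma\in\Sigma}\frac{\langle T^k\sigma,\sigma\rangle}{\nu(G_\sigma)}.
\]
Let $\Pi$ be the orthogonal projection onto the kernel of $\Delta$ in $\ell^2(X_n)$. The description of $L^2$-Betti numbers by harmonic chains (Appendix~\ref{sec:appendix}) reads
\begin{equation}\label{eq:hodge}
\betti_n(G,\nu)=\sum_{\sigma\in\Sigma}\frac{\langle\Pi\sigma,\sigma\rangle}{\nu(G_\sigma)}.
\end{equation}
The powers of the positive contraction $T$ decrease strongly to~$\Pi$. Therefore
\begin{equation}\label{eq:limit}
t_k\searrow\betti_n(G,\nu)\qquad\text{as $k\to\infty$.}
\end{equation}

\subsection{The matrix of a lattice}

Let $\Gamma<G$ be a lattice. Its cell stabilisers $\Gamma_x$ are finite. For $\sigma\in\Sigma$ consider the surjection $G/\Gamma\to\Gamma\bs G\sigma$, $g\Gamma\mapsto\Gamma g^{-1}\sigma$. The fibre through $g\Gamma$ is the $G_\sigma$-orbit of $g\Gamma$, and its measure is
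$\nu(G_\sigma)/|G_\sigma\cap g\Gamma g^{-1}|=\nu(G_\sigma)/|\Gamma_{g^{-1}\sigma}|$.
Thus every $\Gamma$-invariant function $\varphi\colon X_n\to[0,1]$ satisfies
\begin{equation}\label{eq:count}
\sum_{\Gamma x\in\Gamma\bs X_n}\frac{\varphi(x)}{|\Gamma_x|}
=\sum_{\sigma\in\Sigma}\frac1{\nu(G_\sigma)}\int_{G/\Gamma}\varphi(g^{-1}\sigma)\,d\nu_{G/\Gamma}(g\Gamma).
\end{equation}
Let $F\subset\Gamma\bs X_n$ be the set of free orbits, and let $s(\Gamma)\le\infty$ be the number of the remaining orbits. Taking $\varphi=1$ gives
\begin{equation}\label{eq:size}
|F|\le m\covol(\Gamma).
\end{equation}

Write $u\mapsto\bar u$ for the linear map from $C_p$ to $\bar C_p=\C[\Gamma\bs X_p]$ that sends each cell to its orbit. The equivariant maps $\partial$, $\partial^*$ and $\Delta$ descend to these quotients, and we keep their names. Since $X$ is contractible and the groups $\Gamma_x$ are finite, $C_*$ is a projective $\C[\Gamma]$-resolution of~$\C$. So the homology of $\bar C_*$ is $H_*(\Gamma;\C)$. We define an inner product on $\bar C_p$ by the finite sum
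\begin{equation}\label{eq:inner}
\langle\bar u,\bar w\rangle=\sum_{\gamma\in\Gamma}\langle u,\gamma w\rangle.
\end{equation}
Distinct orbits are orthogonal and $\|\bar x\|^2=|\Gamma_x|$, so $F$ is orthonormal. Moreover, $\partial$ and $\partial^*$ remain adjoint, as one sees term by term in~\eqref{eq:inner}.

Let $P\colon\bar C_n\to\C[F]$ be the orthogonal projection, which deletes the non-free orbits, and set
\[
A=A_\Gamma=P\Delta|_{\C[F]}.
\]
For $z\in\C[F]$ we have
\begin{equation}\label{eq:form}
\langle Az,z\rangle=\|\partial_nz\|^2+\|\partial_{n+1}^*z\|^2.
\end{equation}
The column $A\bar x$ arises from $\Delta x$ by adding up the coefficients over each free orbit. It therefore has integer entries and $\ell^1$-norm at most~$c$. Hence \emph{$A$ is a symmetric integer matrix with spectrum in $[0,c]$}.

\begin{lemma}\label{lem:homology}
We have $\dim\ker A\le\beta_n(\Gamma)\le\dim\ker A+s(\Gamma)$.
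\end{lemma}

\begin{proof}
The space $\mathcal H=\ker\partial_n\cap\ker\partial_{n+1}^*\subset\bar C_n$ consists of the cycles orthogonal to all boundaries, so it injects into $H_n(\Gamma;\C)$. By~\eqref{eq:form}, $\ker A=\mathcal H\cap\C[F]$. This gives the first inequality. For the second we may assume $s(\Gamma)<\infty$. Then $\bar C_n$ is finite-dimensional, so $\mathcal H\cong H_n(\Gamma;\C)$, and $\C[F]$ has codimension $s(\Gamma)$ in~$\bar C_n$.
\end{proof}

\section{Approximation by traces of powers}\label{sec:approx}

\subsection{Integrality}

\begin{lemma}\label{lem:integer}
Let $A$ be a symmetric integer $N\times N$ matrix with spectrum in $[0,c]$, where $c\ge1$. For $k\ge2$,
\[
0\le\tr(1-A/c)^k-\dim\ker A\le N\,\frac{\log c}{\log k}.
\]
\end{lemma}

\begin{proof}
The middle term is the sum of $(1-\lambda/c)^k$ over the non-zero eigenvalues~$\lambda$, counted with multiplicity. For each of them,
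\[
(1-\lambda/c)^k\log k\le\sum_{j=1}^k\frac{(1-\lambda/c)^j}{j}\le\log c-\log\lambda.
\]
The product of these eigenvalues is, up to sign, a non-zero coefficient of the characteristic polynomial. Hence $\sum\log\lambda\ge0$, and summing over $\lambda$ proves the claim.
\end{proof}

\subsection{Locality}

For $k\ge0$ let $B_k\subset X_n$ be the union of the supports of the chains $T^j\sigma$ with $\sigma\in\Sigma$ and $0\le j\le k$. This set is finite. Consequently
\[
Q_k=\{g\in G\mid gB_k\cap B_k\ne\emptyset\}
\]
is a finite union of cosets of stabilisers, and so it is compact.

\begin{lemma}\label{lem:local}
For every lattice $\Gamma<G$ and every $k\ge0$,
\[
\Bigl|\frac{\tr(1-A_\Gamma/c)^k}{\covol(\Gamma)}-t_k\Bigr|\le m\,\eps_\Gamma(Q_k).
\]
\end{lemma}

\begin{proof}
Put $\varphi(x)=\langle(1-A/c)^k\bar x,\bar x\rangle$ if $\bar x\in F$, and $\varphi(x)=0$ otherwise. The left-hand side of~\eqref{eq:count} is then $\tr(1-A/c)^k$. Both $\varphi(g^{-1}\sigma)$ and $\langle T^k\sigma,\sigma\rangle$ lie in $[0,1]$. So it suffices to show that they are equal whenever $g\Gamma g^{-1}\cap Q_k\subset\{e\}$.

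This condition says that the translates $\gamma g^{-1}B_k$, $\gamma\in\Gamma$, are pairwise disjoint. In particular, every cell in $g^{-1}B_k$ has a free orbit. Let $x=g^{-1}\sigma$. For $j\le k$ the chain $T^jx$ is supported in $g^{-1}B_k$, so $P$ fixes $\overline{T^jx}$. Induction on $j$ gives $(1-A/c)^j\bar x=\overline{T^jx}$. By disjointness, only $\gamma=e$ contributes to the sum in
\[
\varphi(x)=\sum_{\gamma\in\Gamma}\langle T^kx,\gamma x\rangle=\langle T^kx,x\rangle=\langle T^k\sigma,\sigma\rangle.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proofs of Theorems~\ref{thm:main} and~\ref{thm:single}}

Lemmas~\ref{lem:integer} and~\ref{lem:local} together with~\eqref{eq:size} give, for every lattice $\Gamma$ and every $k\ge2$,
\begin{equation}\label{eq:key}
\Bigl|\frac{\dim\ker A_\Gamma}{\covol(\Gamma)}-t_k\Bigr|\le m\Bigl(\eps_\Gamma(Q_k)+\frac{\log c}{\log k}\Bigr).
\end{equation}
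Since $\beta_n(\Gamma)\ge\dim\ker A_\Gamma$ and $t_k\ge\betti_n(G,\nu)$, this proves Theorem~\ref{thm:single}.

The hypothesis of Theorem~\ref{thm:main} passes to smaller $n$, so we may take $p=n$. Apply~\eqref{eq:key} to a Farber sequence, and let first $i\to\infty$ and then $k\to\infty$. By~\eqref{eq:limit},
\begin{equation}\label{eq:nullity}
\lim_{i\to\infty}\frac{\dim\ker A_{\Gamma_i}}{\covol(\Gamma_i)}=\betti_n(G,\nu).
\end{equation}
The lower bound in Lemma~\ref{lem:homology} now yields the asserted inequality.

Suppose that the sequence is also uniformly discrete. By van Dantzig's theorem we may take $U$ to be an open subgroup. Each group $G_\sigma\cap g\Gamma_ig^{-1}$ injects into $G_\sigma/(G_\sigma\cap U)$. So the stabilisers of $n$-cells in $\Gamma_i$ have order at most $M=\max_{\sigma\in\Sigma}[G_\sigma:G_\sigma\cap U]$. Apply~\eqref{eq:count} to the indicator function of the cells with non-trivial stabiliser in~$\Gamma_i$. As $G_\sigma\subset Q_0$, we obtain
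\[
\frac{s(\Gamma_i)}{\covol(\Gamma_i)}\le Mm\,\eps_{\Gamma_i}(Q_0)\longrightarrow0.
\]
By~\eqref{eq:nullity} and Lemma~\ref{lem:homology}, $\beta_n(\Gamma_i)/\covol(\Gamma_i)$ converges to $\betti_n(G,\nu)$.\qed

\section{An example with tree lattices}\label{sec:example}

It is left undecided in~\cite{PST} whether equality holds in Theorem~\ref{thm:main} for all Farber sequences. Lemma~\ref{lem:homology} and~\eqref{eq:nullity} show that a counterexample must have many non-free orbits. These are easy to produce by the standard construction of tree lattices from graphs of finite groups~\cite{BL}.

Let $G$ be the automorphism group of the $3$-regular tree, and let vertex stabilisers have measure~$1$. The barycentric subdivision of the tree is a cocompact topological model, so $\betti_1(G,\nu)$ is finite.

\begin{proposition}
The group $G$ has a Farber sequence of uniform lattices with $\beta_1(\Gamma_i)/\covol(\Gamma_i)\to\infty$.
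\end{proposition}

\begin{proof}
Choose connected $3$-regular graphs $Y_i$ and $Z_i$ with $N_i$ and $N_i^2$ vertices, such that the girth of $Y_i$ tends to infinity. Fix $i$ and choose $L$ with $2^L>N_i^2$. Subdivide one edge of $Y_i$ by a vertex $v_0$ and one edge of $Z_i$ by a vertex $v_{L+1}$, and add a path $v_0,v_1,\dots,v_{L+1}$. We assign the trivial group to all vertices and edges of $Y_i$, and $\Z/2^L$ to all those of~$Z_i$. For $0\le j\le L$ we assign $\Z/2^j$ to $v_j$ and to the edge $[v_j,v_{j+1}]$. Edge groups embed into vertex groups in the obvious way.

At every vertex the indices of the edge groups add up to~$3$. So the fundamental group $\Gamma_i$ of this graph of groups acts cocompactly on the $3$-regular tree with finite stabilisers. The action is faithful, because some vertex group is trivial. Thus $\Gamma_i$ is a uniform lattice in~$G$. Its covolume is the sum of the reciprocal orders of the vertex groups, which is at most $N_i+3$. Its first Betti number is that of the underlying graph, which is at least $N_i^2/2$.

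Let $Q\subset G$ be compact. Its elements move a base vertex $o$ by at most some~$r$. If $g\Gamma_ig^{-1}$ meets $Q\setminus\{e\}$, then a non-trivial element of $\Gamma_i$ moves $g^{-1}o$ by at most~$r$. Once the girth of $Y_i$ exceeds $r$, this is impossible when $g^{-1}o$ lies over a vertex of $Y_i$ at distance more than $r$ from~$v_0$. There are at least $N_i-2^{r+1}$ such vertices, and each accounts for measure~$1$ in $G/\Gamma_i$. Hence $\eps_{\Gamma_i}(Q)\le(2^{r+1}+3)/N_i\to0$.
\end{proof}

\appendix

\section{$L^2$-Betti numbers and harmonic chains}\label{sec:appendix}

Formula~\eqref{eq:hodge} is a translation of the definition and involves no lattices; compare~\cite[Section~2]{sauer}. We include the verification for completeness.

Let $E=L^2(G,\nu)$, and let $L(G)$ be the group von Neumann algebra with its Plancherel trace~$\tau$. By definition $\betti_n(G,\nu)=\dim_{L(G)}H^n_c(G,E)$, where $G$ acts on $E$ from the left and $L(G)$ from the right. We use three basic facts.

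\begin{enumerate}
\item[(a)] The continuous cohomology $H_c^*(G,E)$ is naturally isomorphic to the cohomology of $\hom_G(C_*,E)$; see~\cite[Section~2.2]{sauer}. The argument given there needs no cocompactness. Indeed, $\hom(C_p,E)$ is a product of the relatively injective modules $C(G/G_x,E)$, and a chain contraction of $C_*\to\C$ gives a continuous contraction of $E\to\hom(C_*,E)$.
\item[(b)] The dimension $\dim_{L(G)}$ is additive on short exact sequences, and for a projection $q\in M_r(L(G))$ we have $\dim_{L(G)}qE^r=\sum_j\tau(q_{jj})$; see \cite[Appendix~B]{petersen} and \cite[Appendix~A]{KPV}.
\item[(c)] Let $K<G$ be compact and open, and let $p_K\in L(G)$ be the projection onto the left $K$-invariant functions. Then $\tau(a)=\nu(K)^{-2}\langle a1_K,1_K\rangle$ for positive $a\in p_KL(G)p_K$; see~\cite[Section~3.2]{sauer}.
\end{enumerate}

For $p\le n+1$ and $f\in\ell^2(X_p)$ define an equivariant cochain $\hat f$ by $\hat f(x)(g)=f(g^{-1}x)$. We have $\|\hat f(x)\|^2=\nu(G_x)\,\|f|_{Gx}\|^2$, and there are finitely many orbits. So $f\mapsto\hat f$ identifies $\ell^2(X_p)$ with $\hom_G(C_p,E)$. The permutation action of $G$ corresponds to right translation, and the bounded operator $\partial^*$ corresponds to the coboundary. By~(a),
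\[
H^n_c(G,E)\cong\ker\partial_{n+1}^*/\im\partial_n^*,
\qquad\text{where}\qquad
\ker\partial_{n+1}^*=\ker\Delta\oplus\overline{\im\partial_n^*}
\]
in $\ell^2(X_n)$. The $L(G)$-modules $\im\partial_n^*$ and $\overline{\im\partial_n^*}$ are both isomorphic to $(\ker\partial_n^*)^\perp$, the second by polar decomposition. All dimensions involved are finite, so additivity gives $\betti_n(G,\nu)=\dim_{L(G)}\ker\Delta$.

The map $Wf=\bigl(\nu(G_\sigma)^{-1/2}\hat f(\sigma)\bigr)_{\sigma\in\Sigma}$ is an isometry from $\ell^2(X_n)$ onto $\bigoplus_\sigma p_{G_\sigma}E\subset E^\Sigma$. The projection $q=W\Pi W^*$ commutes with right translations, so its entries lie in $L(G)$. The vector $W\sigma$ is $\nu(G_\sigma)^{-1/2}1_{G_\sigma}$, placed in the summand indexed by~$\sigma$. Hence (c) gives $\tau(q_{\sigma\sigma})=\langle\Pi\sigma,\sigma\rangle/\nu(G_\sigma)$, and~\eqref{eq:hodge} follows from~(b).

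\end{document}
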